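\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}
\title{\bf Quantum Origin of a Rolling Inflaton\\ and the Duration of Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The no-boundary and tunnelling distributions of closed inflationary universes are studied at tree level, without the slow-roll approximation and with full gravitational back reaction. For suitable potentials each of them is shown to have a sharp Gaussian peak at a history with a finite, arbitrarily large number of e-foldings. The peaks come from regular instantons with an imaginary inflaton, which create the Universe on a hilltop of the potential with a nonzero field velocity. The tunnelling peak exists for a generic even potential with $-V''>4H^2$ at the top and moderate growth in the imaginary direction. Its weight exceeds that of the de Sitter solution at the top by an exponentially large factor. Near $-V''=4H^2$ no symmetry is needed, and the sign of one combination of derivatives of $V$ decides which state has the peak. The no-boundary peak is only a local one. In all cases the inhomogeneous modes have a normalizable vacuum. A nonminimally coupled inflaton with two higher-dimensional operators gives a tunnelling peak with $H\simeq10^{-5}M_P$, $N\simeq200$ and $n_s\simeq0.974$.
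\end{abstract}

\section{Introduction}

Inflation accounts for the size and structure of the Universe only if it starts at a suitable energy and lasts for $N\gtrsim60$ e-foldings. The classical theory leaves both to the initial data. Quantum cosmology could fix them if the distribution function of inflationary histories had a sharp peak. For the no-boundary \cite{HH} and tunnelling \cite{Vil} states the slow-roll approximation gives
\begin{equation}
\rho_{NB,\,T}\sim\exp\big(\pm24\pi^2/V(\phi)\big), \label{SR}
\end{equation}
where $\phi$ is the initial value of the inflaton and we set $M_P^2=m_P^2/8\pi=1$. This function is monotonic wherever the field rolls. At the observed amplitude of perturbations its logarithm changes by about $10^9$ per e-folding \cite{Mald}. The local maximum found in \cite{GR} yields too little inflation.

Barvinsky and Kamenshchik \cite{BK} obtained a peak from the one-loop correction to (\ref{SR}) for a nonminimally coupled inflaton. In the tunnelling state it gave $H\simeq10^{-5}m_P$ and $N\simeq60$, while in the no-boundary state it led to endless inflation. The tunnelling peak required the classical and one-loop actions to enter with opposite signs, which was later found to obstruct renormalization \cite{BKKS}. In the corrected prescription of \cite{BKKS} one recovers (\ref{SR}) with the effective potential. The peak then describes a field at rest on top of this potential, and inflation ends only because of fluctuations about the central history. Other routes to long inflation change the state or the topology. They use a microcanonical density matrix \cite{DM}, wormholes \cite{WH} or toroidal spatial sections \cite{Godet}.

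In this paper we keep the two original states and show that a peak at a rolling history can occur already at tree level, if the potential has a hilltop that is too steep for (\ref{SR}) to apply. Compared with \cite{BK}, this gives finite inflation in both states and needs no assumption on the sign of loop terms. Compared with \cite{BKKS}, the tunnelling peak has a definite $N$ and lies exponentially above the weight of the field at rest on the top.

Broad hilltops were treated in \cite{HawHer,Clunan}. Steep ones were studied numerically in \cite{Hwang}, where the no-boundary measure was found to be nearly flat. Real instantons that create a closed universe with the field at rest were considered in \cite{closed}. Our solutions are instead relatives of the Coleman--De Luccia instanton \cite{CdL} with an imaginary amplitude, and we borrow several tools from the theory of vacuum decay, as indicated below. We have not found these solutions, or the peaks they produce, in the literature on cosmological wavefunctions.

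\section{Tree-level approximation: real histories}

We work in the Einstein frame, with the Lagrangian
\begin{equation}
L=g^{1/2}\left\{\tfrac12R-\tfrac12(\nabla\phi)^2-V(\phi)\right\}.
\end{equation}
The potential is real for real $\phi$ and analytic near the field values that occur below. For the metric $d\tau^2+a^2d\Omega_3^2$ and $h=a_\tau/a$ the field equations are
\begin{equation}
\phi_{\tau\tau}+3h\phi_\tau=V',\qquad
h_\tau=-h^2-\tfrac13(V+\phi_\tau^2),\qquad
\frac1{a^2}=h^2+\frac E3, \label{eom}
\end{equation}
where $E=V-\phi_\tau^2/2$ is the energy density. A regular solution has $a=0$, $a_\tau=1$, $\phi_\tau=0$ at the pole $\tau=0$. It depends analytically on the complex number $\phi_0=\phi(0)$ and on the parameters of $V$. We call its part between the pole and the equator $h=0$ the cap. Lorentzian time is introduced by $d/dt=i\,d/d\tau$, so that $H=\dot a/a=ih$.

Let $S(N)$ be the Lorentzian action of a regular solution that ends on a surface $\phi=\phi_f$, for instance near the end of inflation, with real $N=\ln a$. The no-boundary state contains the expanding branch $e^{iS}$. The tunnelling state is the outgoing wave built on the complex conjugate solution. We therefore adopt the usual semiclassical distributions \cite{Vil,HHH,Mald}
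\begin{equation}
\rho_{NB,\,T}(N)\sim e^{\mp I(N)},\qquad I=2\Im S. \label{rho}
\end{equation}
For the de Sitter solution at a hilltop $\phi=0$ one has
\begin{equation}
I_{dS}=-\frac{8\pi^2}{H_0^2},\qquad H_0^2\equiv\frac{V(0)}3.
\end{equation}

Since $dS/dN=p=-12\pi^2a^3H$, the function $I$ is stationary exactly where $H$ is real. In particular it is stationary on a {\em real history}, by which we mean a regular solution with real $\phi$ and $\dot\phi$ at the equator. The Lorentzian part of such a solution is real, and $I$ is twice the real part of the Euclidean action of its cap.

To find the second derivative of $I$, and at the same time the state of the inhomogeneous modes, we perturb a real history with $\dot\phi\neq0$. We use slices of constant $\phi$ \cite{Lyth}, with spatial metric $a^2(1+2\zeta)d\Omega_3^2$, mean curvature $3(H+y)$ and lapse $1+A$. On these slices the perturbations of energy density and pressure both equal $\delta E=-\dot\phi^2A$. For the $\ell$-th harmonic on $S^3$ put
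\begin{equation}
\kappa=\ell(\ell+2)-3,\qquad w=a^2\dot\phi^2=-a^2\phi_\tau^2 .
\end{equation}
Using $a^2\dot H=1-w/2$, the linearized Hamiltonian constraint, energy conservation law and Raychaudhuri equation become
\begin{align}
&\delta E=6Hy+2\kappa\zeta/a^2, \label{con}\\
&(\delta E)^{\textstyle\cdot}+3H\delta E=-3\dot\phi^2y,\qquad
\dot y+2Hy=\Big(\frac{2\kappa}w-1\Big)\frac{\delta E}6. \label{lin}
\end{align}
In terms of $Q=a^3\delta E/6$ and $P=ia^2y/2=-a^2\delta h/2$ the last two equations read
\begin{equation}
aQ_\tau=wP,\qquad aP_\tau=\Big(\frac\kappa w-\frac12\Big)Q. \label{QP}
\end{equation}
Near the pole $w\propto a^4$, and the regular mode behaves as $Q\propto a^{\ell+3}$, $P\propto a^{\ell-1}$. The momentum density conjugate to $\zeta$ is $-6a^3(y+3H\zeta)$. By (\ref{con}), the Wronskian of the regular mode and its complex conjugate is
\begin{equation}
W_\ell=-6a^3\Im(\bar\zeta y)=\frac{36}\kappa\Re(\bar QP). \label{Wl}
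\end{equation}
By (\ref{QP}) it is constant in Lorentzian time, so it can be evaluated at the equator.

The homogeneous mode is the variation of the regular solution with $\phi_0$. For it $\kappa=-3$, and the volume of $S^3$ gives
\begin{equation}
W\equiv\Im(\bar\zeta\,\delta p)=2\pi^2W_0=-24\pi^2\Re(\bar QP). \label{W}
\end{equation}
If $W\ne0$, then $\zeta\neq0$ on every Lorentzian slice. The map from $\phi_0$ to $\ln a$ on the final surface is then locally invertible, and $S(N)$ is analytic near the value $N_*$ of the real history. Moreover $d^2S/dN^2=\delta p/\zeta$, whose imaginary part is $W/|\zeta|^2$. Thus
\begin{equation}
\rho_{NB,\,T}(N)\simeq\rho_{NB,\,T}(N_*)\,
\exp\Big[\mp\frac{W}{|\zeta|^2}(N-N_*)^2\Big], \label{peak}
\end{equation}
and we have the following criterion. {\em A real history is a Gaussian peak of $\rho_{NB}$ if $W>0$, and of $\rho_T$ if $W<0$. This holds on every final surface that the history crosses, and the variance is $\sigma_N^2=|\zeta|^2/2|W|$.}

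We shall also need $W$ in terms of the variations $\delta\phi$, $\delta\dot\phi$ taken at fixed $H=0$. A time shift to the slice of constant $\phi$ gives $y=-\dot H\delta\phi/\dot\phi$ and $\delta E=\dot\phi\,\delta\dot\phi+V'\delta\phi$, so that
\begin{equation}
W=2\pi^2a^3\Big(1-\frac w2\Big)\Im\big(\overline{\delta\phi}\,\delta\dot\phi\big)\Big|_{H=0}. \label{We}
\end{equation}
The last factor is, up to sign, the Jacobian of the two real equations $\Im\phi=\Im\dot\phi=0$ with respect to $\phi_0$. By the implicit function theorem, a peak with $w\ne2$ at the equator survives every sufficiently small analytic change of the potential.

The rescaling $V\to\lambda V$ leaves the shape of all solutions unchanged and divides $S$ by $\lambda$. For a potential of fixed shape, differences of $I$ are therefore proportional to $1/H_0^2$, and $\sigma_N$ is proportional to $H_0$. At small $H_0$ the peak is sharp, and a smooth preexponential factor cannot remove it.

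Finally consider the inhomogeneous modes. The scalar modes with $\ell=1$ are pure gauge. Those with $\ell\ge2$ have $\kappa\geq5$. The regular mode defines a Gaussian state of the amplitude $q$ with $|\Psi|^2\propto\exp(-W_\ell\,q^2/|\zeta|^2)$, which is normalizable if $W_\ell>0$. As in \cite{VV,BK}, we use this vacuum for both wavefunctions. With $d\sigma=d\tau/a$ along the cap, eq.~(\ref{QP}) gives
\begin{equation}
d(\bar QP)=\overline{w\,d\sigma}\,|P|^2+\Big(\frac\kappa w-\frac12\Big)d\sigma\,|Q|^2. \label{pos}
\end{equation}
Gravitons obey $(a^3u_\tau)_\tau=\ell(\ell+2)au$. Their Wronskian is a positive multiple of $\Re(\bar u\,a^3u_\tau)$, and
\begin{equation}
d(\bar u\,a^3u_\tau)=a^3\,\overline{d\tau}\,|u_\tau|^2+\ell(\ell+2)\,a\,d\tau\,|u|^2. \label{post}
\end{equation}
Both $\bar QP$ and $\bar ua^3u_\tau$ vanish at the pole. Hence all physical inhomogeneous modes are normalizable in each of two cases:
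\begin{itemize}
\item[(a)] the metric of the cap is real and $0<w<10$ away from the pole;
\item[(b)] $|w|$ and the phases of $w$, $a$ and $d\tau$ are uniformly small on the cap.
\end{itemize}

\section{Beyond the slow roll: tunnelling to a steep hilltop}

Let $V$ be even, so that $U(\chi)=V(i\chi)$ is real. We assume that $V(0)>0$, that $U$ is analytic on an interval $[0,\chi_1]$, and that
\begin{align}
&\mu\equiv-V''(0)/H_0^2>4, \label{A1}\\
&U'>0\ \ \text{for}\ \ 0<\chi<\chi_1,\qquad U'(\chi_1)=0,\qquad U(\chi_1)<\tfrac32U(0). \label{A2}
\end{align}
No parameter is assumed small. Take $\phi=i\chi$ with $\chi(0)=\chi_0\in(0,\chi_1)$, and put $v=-\chi_\tau$. The metric is then real, and (\ref{eom}) becomes
\begin{equation}
(a^3v)_\tau=a^3U',\qquad h_\tau=-h^2-\tfrac13(U-v^2),\qquad E_\tau=-3hv^2, \label{chi}
\end{equation}
with $E=U+v^2/2$. If $\chi=0$ at the equator, then $\phi=0$ and $\dot\phi=v$ there, and we have a real history.

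While $h\ge0$ the energy $E$ does not increase. Hence $|\chi|\le\chi_0$ and
\begin{equation}
U(0)\le U\le E<U(\chi_1)<\tfrac32U(0). \label{bound}
\end{equation}
It follows that $U-v^2=3U-2E$ is bounded below by a positive constant. The equator is therefore reached in finite time, with $h_\tau<0$. The constraint in (\ref{eom}) also gives
\begin{equation}
w=a^2v^2\le3v^2/E=6(1-U/E)<2. \label{w2}
\end{equation}
By the first equation in (\ref{chi}), $v>0$ from the pole up to and including the first zero of $\chi$.

We find a real history by shooting, as is done for real instantons \cite{JS}. For small $\chi_0$ the field obeys the linear equation on a sphere of radius $1/H_0$. At $\mu=4$ its regular solution is $\cos H_0\tau$, which first vanishes at the equator. By (\ref{A1}) and the Sturm comparison theorem, $\chi$ reaches zero while $h>0$. This property is open in $\chi_0$. It fails for $\chi_0$ near $\chi_1$, because the solution then stays close to the constant $\chi_1$ on the whole cap. Let $\chi_*$ be the smallest positive value of $\chi_0$ at which it fails. By continuity, the solution with $\chi_0=\chi_*$ has its first zero exactly at the equator, with $v>0$. This is the required real history. By (\ref{w2}) it has $\dot H>0$ at the equator, so it starts to expand, and its inhomogeneous modes fall under case (a).

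It remains to find the sign of $W$ and the weight. For $\chi_0\le\chi_*$ we use $\chi\in[0,\chi_0]$ as the independent variable, as in Espinosa's formulation of vacuum decay \cite{Esp}. Then
\begin{equation}
\frac{dE}{d\chi}=3hv,\qquad v\frac{dh}{d\chi}=h^2+U-\tfrac23E,\qquad v=\sqrt{2(E-U)}. \label{plane}
\end{equation}
Two regular solutions that have the same $E$ and $h$ at the same $\chi$ coincide. Write $E_*(\chi)$ for the solution with $\chi_0=\chi_*$, and define for $\chi_0<\chi_*$ the continuous function
\begin{equation}
m(\chi_0)=\min_{0\le\chi\le\chi_0}\big[E_*(\chi)-E(\chi;\chi_0)\big].
\end{equation}
It is positive for small $\chi_0$, since $E\le U(\chi_0)$ while $E_*\geq E_*(0)>U(0)$. Suppose that it vanishes for some $\chi_0$.
\begin{itemize}
\item The minimum cannot be attained at $\chi=\chi_0$, where $E=U<E_*$.
\item At an interior minimum the two solutions have equal $E$ and $dE/d\chi$, hence equal $h$, and so they coincide.
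\item At $\chi=0$ we have $dE_*/d\chi=0$ and $dE/d\chi=3hv>0$, so the difference would be negative for small $\chi>0$.
\end{itemize}
All three cases are impossible, and $m>0$ for all $\chi_0<\chi_*$.

The homogeneous mode of the real history is
\begin{equation}
Q=\frac{a^3}6\frac{\partial E}{\partial\chi_0},\qquad P=-\frac{a^2}2\frac{\partial h}{\partial\chi_0},
\end{equation}
with derivatives taken at fixed $\chi$ and at $\chi_0=\chi_*$. The inequality $m>0$ implies $Q\ge0$ on the cap. The value of $h$ at $\chi=0$ is positive for $\chi_0<\chi_*$ and zero at $\chi_*$, which implies $P_e\ge0$. Here and below the label $e$ marks the equator. By (\ref{QP}) with $\kappa=-3$, $P$ does not increase, so $P\ge0$ on the cap and $Q$ does not decrease. Near the pole
\begin{equation}
E=U(\chi_0)+\tfrac34U'(\chi_0)(\chi-\chi_0)+O\big((\chi-\chi_0)^2\big), \label{pole}
\end{equation}
so that $\partial E/\partial\chi_0\to U'(\chi_*)/4>0$. Therefore $Q>0$ everywhere away from the pole, and
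\begin{equation}
W=-24\pi^2Q_eP_e\le0,
\end{equation}
with equality only if $P_e=0$.

This degenerate case is exceptional. Replace $V$ by $V+C$, with the constant $C$ in the open interval on which (\ref{A1}) and (\ref{A2}) still hold. Define $Q_C=a^3\partial_C(E-C)/6$ and $P_C=-a^2\partial_Ch/2$ at fixed $\chi$ and $\chi_0$. Written for $E-C$, the system (\ref{plane}) changes only by a term $C/3$ in its second equation. Hence $Q_C$ and $P_C$ obey (\ref{QP}) with an extra term $a^3/6$ on the right of the second equation, and
\begin{equation}
(QP_C-PQ_C)_\tau=a^2Q/6 .
\end{equation}
By (\ref{pole}), $Q_C=O(a^7)$ and $P_C=O(a^3)$, so the bracket vanishes at the pole. If $P_e=0$, integration gives $P_C>0$ at the equator. Near such a point the condition that $h=0$ at $\chi=0$ can be solved as $C={\cal C}(\chi_0)$, with $\cal C$ analytic. The degenerate solutions are the critical points of $\cal C$. An analytic function has at most countably many critical values, and countably many such neighbourhoods cover all degenerate solutions. So $W<0$ for all but countably many $C$.

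To compute the weight we adapt Tanaka's area rule for real instantons \cite{Tanaka}. Cut each solution with $\chi_0\le\chi_*$ at $\chi=0$ and mark the values of $(E,h)$ there. These points form a curve without self-intersections, which lies in $E>U(0)$, $h>0$ except for its ends. It runs from a point $(U(0),h_1)$ with $h_1>0$, reached as $\chi_0\to0$, to the point $(E_*(0),0)$. We precede it by the segment from $(U(0),0)$ to $(U(0),h_1)$, which represents the de Sitter solution cut at different latitudes. Along the whole path the Euclidean action of the cut solution changes by $-4\pi^2h\,d(a^3)$. Since $h=0$ at both ends,
\begin{equation}
I_*-I_{dS}=8\pi^2\int a^3\,dh,\qquad a=(h^2+E/3)^{-1/2}.
\end{equation}
The path and a segment of the axis $h=0$ enclose a region $\Omega$ clockwise. As $\partial a^3/\partial E=-a^5/2$, Green's theorem gives
\begin{equation}
I_*-I_{dS}=4\pi^2\iint_\Omega\frac{dE\,dh}{(h^2+E/3)^{5/2}}>0. \label{area}
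\end{equation}

Thus we have proved the following.

{\em Let $V$ be even and satisfy (\ref{A1}) and (\ref{A2}). Then there is a pair of real histories that start at $\phi=0$ with velocities $\pm v\ne0$. Their inhomogeneous modes have a normalizable vacuum. Their tunnelling weight exceeds $\exp(-24\pi^2/V(0))$ by the exponential of (\ref{area}). Except for a countable set of values of an additive constant in $V$, they are Gaussian peaks of $\rho_T$.}

If the hilltop is the absolute maximum of $V$, these peaks lie above every value that the slow-roll formula (\ref{SR}) can give. By the argument after (\ref{We}), they persist when the symmetry of $V$ is slightly broken.

\section{Near the threshold: no-boundary vs tunnelling wavefunctions}

We now drop the symmetry and the condition (\ref{A2}). Consider an analytic family of potentials with $\mu=4+\epsilon$,
\begin{equation}
\frac V{H_0^2}=3-\frac{4+\epsilon}2\phi^2+\frac{V_3}6\phi^3+\frac{V_4}{24}\phi^4+\dots,
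\end{equation}
and assume that at $\epsilon=0$
\begin{equation}
{\cal B}\equiv V_4+\frac{V_3^2}{12}+\frac{32}3\neq0.
\end{equation}
The caps are now complex. We parametrize them by a real angle $\theta\in[0,\pi/2]$ through $h=H_0\cot\theta$, and put $z=\cos\theta$, $n=\theta_\tau/H_0$. Equations (\ref{eom}) become
\begin{equation}
n(n\phi_\theta)_\theta+3n\cot\theta\,\phi_\theta=\frac{V'}{H_0^2},\qquad
n=z^2+\frac{1-z^2}3\Big(\frac V{H_0^2}+n^2\phi_\theta^2\Big). \label{york}
\end{equation}
For small $\phi_0$ and $\epsilon$ the regular solution is $\phi\simeq\phi_0z$. We may therefore label it by the equatorial value $k$ of $-n\phi_\theta$. Then
\begin{equation}
\phi_e=G(k),\qquad\dot\phi_e=-iH_0k,
\end{equation}
where $G$ is analytic in $k$ and $\epsilon$ and is real for real $k$.

Let ${\cal D}=\partial_\theta^2+3\cot\theta\,\partial_\theta+4$, so that ${\cal D}z=0$. For any function $f$ regular at the pole, Green's identity gives
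\begin{equation}
f_e=\int_0^1dz\,z(1-z^2)\,{\cal D}f. \label{green}
\end{equation}
We insert $\phi=kz+\epsilon k\phi_1+k^2\phi_2+k^3\phi_3+\dots$ and $n=1+k^2n_2+\dots$ in (\ref{york}). This gives $n_2=(1-z^2)(\frac13-z^2)$ and
\begin{align}
&{\cal D}\phi_1=-z,\qquad{\cal D}\phi_2=\tfrac12V_3z^2,\\
&{\cal D}\phi_3=V_3z\phi_2+\tfrac16V_4z^3+5zn_2-(1-z^2)\,dn_2/dz .
\end{align}
The definition of $k$ selects $\phi_2=V_3(1-2z^2)/24$. By (\ref{green}), $\phi_{1e}=-2/15$. The first two terms of ${\cal D}\phi_3$ contribute $V_3^2/1260$ and $V_4/105$ to $\phi_{3e}$. After an integration by parts the last two contribute $\int_0^1(1-z^2)n_2\,dz=32/315$. Hence
\begin{equation}
G(k)=-\frac2{15}\epsilon k+\frac{V_3}{24}k^2+\frac{\cal B}{105}k^3+O(\epsilon^2k,\epsilon k^2,k^4). \label{G}
\end{equation}
For real $k$, the vanishing of the odd part of $G$ is the known bifurcation equation of the Coleman--De Luccia instanton, and the combination $\cal B$ was found in that setting \cite{TS,BD}. A real history requires instead $k=ic$ with real $c$, and
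\begin{equation}
\Im G(ic)=-\frac{2c}{15}\Big[\epsilon+\frac{\cal B}{14}c^2+O(\epsilon^2,\epsilon c^2,c^4)\Big]=0 .
\end{equation}
The bracket is analytic in $c^2$ and $\epsilon$. For small $\epsilon$ with $\epsilon{\cal B}<0$, the implicit function theorem gives a pair of solutions $c=\pm c_*$, where
\begin{equation}
c_*^2=-\frac{14\epsilon}{\cal B}+O(\epsilon^2). \label{c}
\end{equation}
They lie on the side of the threshold where the small real instanton is absent.

For these histories $\delta\dot\phi=H_0\delta c$ and $\delta\phi=iG'(ic)\delta c$. Also $\Re G'(ic)=d\Im G(ic)/dc$, which equals $4\epsilon/15+O(\epsilon^2)$ at $c=\pm c_*$. Equation (\ref{We}) then gives
\begin{equation}
W=-\frac{8\pi^2\epsilon}{15H_0^2}\,|\delta c|^2\,\big(1+O(\epsilon)\big). \label{Weps}
\end{equation}
On the surface $H=0$ we have $dS=p_\phi\,d\phi_e$, with $p_\phi=2\pi^2a^3\dot\phi\simeq2\pi^2c/H_0^2$. Integrating by parts from $c=0$, we find to leading order
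\begin{equation}
I_*-I_{dS}=-\frac{4\pi^2}{H_0^2}\int_0^{c_*}dc\,\Im G(ic)=-\frac{28\pi^2\epsilon^2}{15\,{\cal B}H_0^2}. \label{gain}
\end{equation}
Uniformly on the cap, $n=1+O(c^2)$, $H_0a=\sin\theta\,(1+O(c^2))$ and $w=c^2\sin^4\theta\,(1+O(c))$. The inhomogeneous modes therefore fall under case (b). We have thus obtained the second result.

{\em If ${\cal B}<0$, the distribution $\rho_T$ has a pair of Gaussian peaks for all sufficiently small $\epsilon>0$. If ${\cal B}>0$, the distribution $\rho_{NB}$ has such a pair for all sufficiently small $\epsilon<0$. The peaks describe histories with initial velocity $\pm c_*H_0$. In both cases they lie above the de Sitter solution at the hilltop, and the inhomogeneous modes have a normalizable vacuum.}

The width follows at leading order in $\epsilon$. Near the top $\phi\simeq c\sinh H_0t$ and $H_0a\simeq\cosh H_0t$, so the field leaves it along $\phi\simeq cH_0a$. By then the spatial curvature is negligible, and the later evolution depends on $|c|$ only through a rescaling of $a$. Hence $N\simeq-\ln|c|+{\rm const}$ and $\zeta\simeq-\delta c/c$. From (\ref{c}), (\ref{Weps}) and (\ref{gain}),
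\begin{equation}
\sigma_N^2\simeq\frac{15\,|{\cal B}|H_0^2}{224\pi^2\epsilon^2}=\frac1{8\,|I_*-I_{dS}|}. \label{sigma}
\end{equation}
The peak is sharp when $H_0|{\cal B}|^{1/2}\ll|\epsilon|$.

\section{Nonminimal inflation and its energy scale}

The existence of a peak is decided near the hilltop, whereas the length of inflation is decided by the rest of the potential. The two can be chosen independently. To see this, take $\gamma=\sqrt{2/3}$, $0<\alpha<1/4$ and
\begin{equation}
V=V_p\left[1+\frac{4\alpha}{3+\cosh(\phi/f)}\right]
\left(\frac{1-s\cosh\gamma\phi}{1+s\cosh\gamma\phi}\right)^2. \label{ex}
\end{equation}
At $s=0$ this is a bump on an infinite plateau, with
\begin{equation}
\mu=\frac{3\alpha}{4(1+\alpha)f^2},\qquad\chi_1=\pi f,\qquad
\frac{U(\chi_1)}{U(0)}=\frac{1+2\alpha}{1+\alpha}<\frac32 .
\end{equation}
Adding a constant to $V$ amounts to changing $\alpha$ and the overall scale. By Section 3, at fixed $f$ the tunnelling peak therefore exists for all but countably many $\alpha$ with $\mu>4$. At $\mu=4$ we have ${\cal B}=2/f^2+32/3>0$. By Section 4, the no-boundary peak exists for $\mu$ slightly below 4.

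In both cases the energy density at the equator is below $V_p(1+2\alpha)<3V_p/2$, and it decreases during the expansion. Since $\ddot a/a=V-\frac23E$ and $V\ge V_p$, the history with $s=0$ accelerates forever. The peaks persist for small $s>0$. The field then rolls monotonically to a quadratic zero of $V$ at $\cosh\gamma\phi=1/s$, near which inflation ends in the usual way. By continuous dependence on $s$, the number of e-foldings tends to infinity as $s\to0$. Hence {\em each of the two states has, for suitable potentials, a Gaussian peak at a finite and arbitrarily large $N$.} On the plateau $V\simeq V_p(1-2se^{\gamma\phi})$, which is the form produced by a strongly nonminimal coupling \cite{SBB}.

The mechanism also works with a polynomial potential. We add two operators to the model used in \cite{BK}:
\begin{equation}
L=g^{1/2}\left\{\frac F2R-\frac12(\nabla\varphi)^2
-\frac\lambda4\varphi^4\Big[1+\frac b2\,(3x-x^3)\Big]\right\}, \label{model}
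\end{equation}
where $F=1+|\xi|\varphi^2$ and $x=\varphi^2/\varphi_0^2$. In the Einstein frame
\begin{equation}
V=\frac\lambda{4\xi^2}\Big(1-\frac1F\Big)^2\Big[1+\frac b2(3x-x^3)\Big],\qquad
\frac{d\phi}{d\varphi}=\frac{\sqrt{F+6\xi^2\varphi^2}}F .
\end{equation}
Let $|\xi|$ and $F_0=|\xi|\varphi_0^2$ be large. Up to corrections of order $1/|\xi|$ and $1/F_0$, the absolute maximum of $V$ is at $x=1$, and near it $x=e^{\gamma\phi}$. This gives $\mu=6b/(1+b)$, so the threshold is at $b=2$. There
\begin{equation}
H_0^2=\frac\lambda{4\xi^2},\qquad V_3=-24\gamma^3,\qquad V_4=-78\gamma^4,\qquad{\cal B}=-\frac{88}9 .
\end{equation}
The neglected corrections shift the threshold slightly and do not change the sign of $\cal B$. Just above the threshold the tunnelling distribution therefore has a peak with
\begin{equation}
c_*^2\simeq\frac{63}{44}\,\epsilon,\qquad
I_*-I_{dS}\simeq\frac{42\pi^2}{55}\,\frac{\xi^2}\lambda\,\epsilon^2 .
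\end{equation}
The history with $c=-c_*$ rolls towards small $\varphi$ and inflates. Its partner has the same weight and rolls to large $\varphi$, where the truncated potential (\ref{model}) becomes negative. We consider only the first.

The remaining quantities are slow-roll estimates. For $1\ll F\ll F_0$ we have $V'/V\simeq\gamma(2/F+3F/F_0)$. The number of e-foldings left before the end of inflation is then
\begin{equation}
{\cal N}=\frac{2N}\pi\arctan\Big(F\sqrt{3/2F_0}\Big),\qquad N=\pi\sqrt{3F_0/32},
\end{equation}
where $N$ is the total duration apart from logarithmic terms. The spectral index and the tensor-to-scalar ratio are
\begin{equation}
n_s=1-\frac{2\pi}N\cot\frac{\pi{\cal N}}N,\qquad
r=\frac{12\pi^2}{N^2\sin^2(\pi{\cal N}/N)}.
\end{equation}
This is the familiar effect of a dimension-six correction to the plateau \cite{Huang}. Here it ties the tilt to the position of the probability peak.

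For $F_0=4\times10^4$ and ${\cal N}=55$ we get $N\simeq190$, $n_s\simeq0.974$ and $r\simeq0.005$. The tilt agrees with the value $0.974\pm0.003$ quoted in \cite{ACT}, and a larger $F_0$ lowers it towards $0.964$. The scalar amplitude $2.1\times10^{-9}$ requires $\lambda/\xi^2\simeq6.5\times10^{-10}$. For $\epsilon=10^{-2}$ the leading-order formulae give
\begin{equation}
H_0\simeq1.3\times10^{-5}M_P,\qquad I_*-I_{dS}\simeq10^6,\qquad\sigma_N\simeq3\times10^{-4}.
\end{equation}
We have not estimated how far in $\epsilon$ this peak extends.

\section{Conclusions}

A steep hilltop gives the original no-boundary and tunnelling wavefunctions sharp peaks at finite $N$, which their slow-roll form (\ref{SR}) cannot have. The history at such a peak is real and is born with a nonzero inflaton velocity, which fixes the duration of inflation. For the tunnelling state this occurs for generic potentials throughout the class (\ref{A1}), (\ref{A2}), and the rolling history is exponentially more probable than the field at rest on the top. Local loop corrections to the potential can be included in $V$, and if they are small they only displace the peak.

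These results concern the semiclassical distributions (\ref{rho}). Our caps are joined to the de Sitter cap by a continuous family of regular solutions. Their metrics are real and positive, or close to such metrics, so they pass the Kontsevich--Segal--Witten test \cite{KSW}. We have not, however, derived their contribution from an integration contour. Nor have we compared them with all other complex saddles, such as the constant solution $\phi=i\chi_1$. The debates on the contour and the perturbations of the tunnelling state \cite{FLT}, and on the meaning of no-boundary probabilities \cite{Abd}, apply here as they do to (\ref{SR}).

The two states also remain on an unequal footing. The no-boundary peak is local, because slow-roll histories that start lower on the potential have greater weight. It therefore does not by itself solve the curvature problem discussed in \cite{Mald}. The tunnelling peak exceeds the whole slow-roll ensemble whenever the hilltop is the highest point of the potential, and it then fixes both the scale and the duration of inflation.

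\begin{thebibliography}{99}
\bibitem{HH} J.B. Hartle and S.W. Hawking, Phys. Rev. D {\bf 28} (1983) 2960.
\bibitem{Vil} A. Vilenkin, Phys. Rev. D {\bf 30} (1984) 509; D {\bf 37} (1988) 888.
\bibitem{Mald} J. Maldacena, {\em Comments on the no boundary wavefunction and slow roll inflation}, arXiv:2403.10510.
\bibitem{GR} L.P. Grishchuk and L.V. Rozhansky, Phys. Lett. B {\bf 234} (1990) 9.
\bibitem{BK} A.O. Barvinsky and A.Yu. Kamenshchik, {\em Quantum origin of the early Universe and the energy scale of inflation}, talk at the 6th Moscow Quantum Gravity Seminar (1995); Phys. Lett. B {\bf 332} (1994) 270.
\bibitem{BKKS} A.O. Barvinsky, A.Yu. Kamenshchik, C. Kiefer and C.F. Steinwachs, Phys. Rev. D {\bf 81} (2010) 043530, arXiv:0911.1408.
\bibitem{DM} A.O. Barvinsky and A.Yu. Kamenshchik, JCAP {\bf 09} (2006) 014; A.O. Barvinsky, A.Yu. Kamenshchik and D.V. Nesterov, JCAP {\bf 01} (2016) 036.
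\bibitem{WH} P. Betzios and O. Papadoulaki, Phys. Rev. Lett. {\bf 133} (2024) 021501; G. Lavrelashvili and J.-L. Lehners, arXiv:2605.10548.
\bibitem{Godet} V. Godet, {\em Inflation and topology from the no-boundary state}, arXiv:2605.05317.
\bibitem{HawHer} S.W. Hawking and T. Hertog, Phys. Rev. D {\bf 66} (2002) 123509.
\bibitem{Clunan} T. Clunan, {\em The no-boundary probability for the Universe starting at the top of the hill}, arXiv:0704.2042.
\bibitem{Hwang} D. Hwang, B.-H. Lee, H. Sahlmann and D. Yeom, {\em The no-boundary measure in string theory}, arXiv:1203.0112.
\bibitem{closed} R. Bousso and A. Linde, arXiv:gr-qc/9803068; S. Gratton, A. Lewis and N. Turok, arXiv:astro-ph/0111012.
\bibitem{CdL} S. Coleman and F. De Luccia, Phys. Rev. D {\bf 21} (1980) 3305.
\bibitem{HHH} J.B. Hartle, S.W. Hawking and T. Hertog, Phys. Rev. D {\bf 77} (2008) 123537.
\bibitem{Lyth} D.H. Lyth, Phys. Rev. D {\bf 31} (1985) 1792. For an equivalent mode equation on instantons see J. Garriga, X. Montes, M. Sasaki and T. Tanaka, Nucl. Phys. B {\bf 513} (1998) 343.
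\bibitem{VV} T. Vachaspati and A. Vilenkin, Phys. Rev. D {\bf 37} (1988) 898.
\bibitem{JS} L.G. Jensen and P.J. Steinhardt, Nucl. Phys. B {\bf 237} (1984) 176.
\bibitem{Esp} J.R. Espinosa, Phys. Rev. D {\bf 100} (2019) 104007.
\bibitem{Tanaka} T. Tanaka, Nucl. Phys. B {\bf 556} (1999) 373.
\bibitem{TS} T. Tanaka and M. Sasaki, Prog. Theor. Phys. {\bf 88} (1992) 503.
\bibitem{BD} V. Balek and M. Demetrian, {\em Euclidean action for vacuum decay in a de Sitter universe}, arXiv:gr-qc/0409001, eqs. (20) and (21).
\bibitem{SBB} D.S. Salopek, J.R. Bond and J.M. Bardeen, Phys. Rev. D {\bf 40} (1989) 1753.
\bibitem{Huang} Q.-G. Huang, JCAP {\bf 02} (2014) 035.
\bibitem{ACT} T. Louis et al. (ACT Collaboration), arXiv:2503.14452.
\bibitem{KSW} M. Kontsevich and G. Segal, arXiv:2105.10161; E. Witten, arXiv:2111.06514.
\bibitem{FLT} A. Linde, arXiv:gr-qc/9802038; J. Feldbrugge, J.-L. Lehners and N. Turok, Phys. Rev. Lett. {\bf 119} (2017) 171301; A. Vilenkin and M. Yamada, Phys. Rev. D {\bf 98} (2018) 066003.
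\bibitem{Abd} A.I. Abdalla, S. Antonini, R. Bousso, L.V. Iliesiu, A. Levine and A. Shahbazi-Moghaddam, {\em Consistent evaluation of the no-boundary proposal}, arXiv:2602.02682.
\end{thebibliography}

\end{document}
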